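# Optimal Quantum Mean Estimation under a Variance Bound in the High-Confidence Regime

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines the optimal leading constant of quantum Monte Carlo estimation at high confidence. A real random variable is generated by a quantum circuit, which may be run forwards or backwards $n$ times in total. We assume only that its variance is at most $\bar\sigma^2$. The best known estimators of its mean have error $O(\bar\sigma\ln(1/\delta)/n)$ with probability $1-\delta$. We construct an estimator with error $(1+o(1))\bar\sigma\ln(1/\delta)/n$ whenever $\delta\to0$ and $\ln(1/\delta)/n\to0$, and we prove a matching converse. The guarantee is uniform over all distributions that obey the variance bound, however heavy their tails, and over all circuits that generate them.

**Index Terms**—Quantum Monte Carlo, Mean estimation, Heavy tails, Error exponent, Query complexity

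## I. Introduction and Motivation

The Monte Carlo method estimates the mean $\mu$ of a random variable by running a program that generates it. Suppose that the variance is at most $\bar\sigma^2$ and that the estimate may fail with probability $\delta$. For $n$ classical samples, Catoni [1] showed that the optimal error is
$$(1+o(1))\,\bar\sigma\sqrt{2\ln(1/\delta)/n}$$
when $1\ll\ln(1/\delta)\ll n$. Heavy tails therefore cost nothing in the leading constant, compared with Gaussian data. Lee and Valiant [2] later obtained this constant without knowledge of the variance.

A quantum computer can run the program coherently and in reverse. The algorithm of Kothari and O'Donnell [3], followed by a median of repetitions, then has error $O(\bar\sigma\ln(1/\delta)/n)$. It is described as the state of the art in [4], and current applications use it with an unspecified constant [5]. The constant matters because the speedup is only quadratic, so it directly affects the accuracy at which the quantum method becomes cheaper. To our knowledge its optimal value was not known, and neither was whether heavy tails increase it.

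In this paper, we answer both questions. The optimal constant is $1$, and no distribution is asymptotically harder than a coin with values $\pm\bar\sigma$.

### A. Main Contributions

Firstly, we construct an estimator that attains the constant $1$ uniformly over the whole class. It needs no higher moment, no bound on the range, and no bound on the size of the circuit's workspace.

Secondly, we show how to estimate several small amplitudes jointly, in Euclidean norm, with the same error exponent as a single amplitude. The obstacle is that the circuit attaches an unknown workspace state to each outcome. We store these states on stacks. The heights of the stacks perform quantum walks on half-lines, and we convert the resulting state exactly into a mixture of plane waves, using four dimensions per amplitude.

Finally, we prove a converse with the same constant. It holds even if the direction in which the circuit is run may be chosen in superposition.

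### B. Related Works

*a) Quantum mean estimation:* Brassard, Høyer, Mosca, and Tapp [6] treated Bernoulli variables. Heinrich [7], Montanaro [8], and Hamoudi [9] obtained the quadratic speedup under second-moment assumptions, up to logarithmic factors, which were removed in [3]. Multivariate means were studied in [10] and infinite variance in [11]. These works concern the order of the error.

*b) Sharp constants in phase estimation:* For a single phase, optimal procedures come from Fourier concentration problems [12], [13]. We use a multivariate window of Kaiser type [14], with the Fourier readout of Jordan's gradient algorithm [15].

*c) Other techniques:* Lemma 1 is a variant of known Hamiltonian simulation methods. It combines qubitization [16], Haah's factorization [17], and the factor-of-two saving of Berry, Motlagh, Pantaleoni, and Wiebe [18]. Treating a reservoir that never empties as a two-sided ladder is familiar from catalytic coherence [19], and copies of a state are related to oracles with a random phase in [20]. Inequality (13) is a form of the known bound on a difference of means by variances and Hellinger distance [21]. The converse uses the polynomial method [22], [23].

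## II. Problem Formulation

Let $\mathcal H=\bigoplus_x\mathcal H_x$ be a finite-dimensional Hilbert space with a known orthogonal decomposition, indexed by finitely many real numbers $x$. Let $\Pi_x$ be the corresponding projectors, and let $|0\rangle$ be a known unit vector. An unknown unitary $U$ defines a random variable $X$ by
$$\Pr\{X=x\}=\|\Pi_xU|0\rangle\|^2 .$$
We write $\mu$ and $\sigma^2$ for its mean and variance. This is the access model of [3].

A *query* is one application of $U$ or $U^\dagger$, possibly controlled. Operations that do not depend on $U$ are free and may act on arbitrary separable ancilla spaces. The estimator is given a number $\bar\sigma>0$ with $\sigma\le\bar\sigma$.

**Definition 1 (Good Estimator).** An estimator $\hat\mu$ is *$(n,r,\delta)$-good* if it makes at most $n$ queries in every run and $\Pr\{|\hat\mu-\mu|>r\bar\sigma\}\le\delta$ for every $U$ with $\sigma\le\bar\sigma$.

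**Definition 2 (Optimal Confidence Radius).** The *optimal confidence radius* $r^*(n,\delta)$ is the infimum of those $r$ for which an $(n,r,\delta)$-good estimator exists for every $\mathcal H$ and every decomposition.

By rescaling, $r^*$ does not depend on $\bar\sigma$. Throughout, we write
$$L:=\ln(1/\delta),\qquad \rho:=L/n .$$

## III. Main Results

**Theorem 1.** *For every $\epsilon>0$ there exist $L_0,\rho_0>0$ such that the following hold whenever $L\ge L_0$ and $\rho\le\rho_0$.*

*(a) There is an estimator with at most $n$ queries such that, for every $U$ with $\sigma\le\bar\sigma$,*
$$\Pr\Big\{|\hat\mu-\mu|>(\sigma+\epsilon\bar\sigma)\frac{\ln(1/\delta)}{n}\Big\}\le\delta. \tag{1}$$

*(b) Every $(n,r,\delta)$-good estimator for $\mathcal H=\mathbb C^2$ with outcomes $\pm\bar\sigma$ has $r\ge(1-\epsilon)\rho$.*

*Consequently, as $\delta\to0$ and $\ln(1/\delta)/n\to0$,*
$$r^*(n,\delta)=(1+o(1))\frac{\ln(1/\delta)}{n}. \tag{2}$$

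Section V contains the proof. We make four comments here.

First, (2) says that error $r\bar\sigma$ requires $(1+o(1))r^{-1}\ln(1/\delta)$ queries as $r,\delta\to0$, with no relation imposed between $r$ and $\delta$. The classical sample size is $(2+o(1))r^{-2}\ln(1/\delta)$. The ratio of the two optimal costs is thus asymptotic to $2/r$.

Second, the main difficulty comes from values of size about $\bar\sigma/\rho$ that occur with probability about $\rho^2$. They can carry all of the variance and shift the mean by as much as the target radius, so they cannot be discarded. Estimating their contribution separately would use a constant fraction of the queries.

Third, we outline the estimator. It rounds $X$ to a geometric grid and separates *low* values from *high* values, the latter being those just described. A cheap pilot stage reduces the contribution of all low values to one unknown real number. The main stage uses almost all of the queries. It locates this number and the amplitudes of the high values in a Euclidean ball of radius about $\rho/2$. The output is a point that is accurate for every parameter in the ball.

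Finally, the theorem concerns query complexity. We make no claim about gate counts and do not optimize $L_0$ or $\rho_0$.

## IV. Conclusion and Future Works

We determined the optimal confidence radius of quantum mean estimation under a variance bound, up to a factor $1+o(1)$. Three questions remain.

1. Can (1) be attained with $(1+\epsilon)\sigma$ in place of $\sigma+\epsilon\bar\sigma$, and with no variance bound given, as in the classical result [2]?
2. What is the limit of $n\,r^*(n,\delta)$, if it exists, for fixed $\delta$?
3. What is the optimal constant under a $p$-th moment bound with $1<p<2$?

## V. Proof of Theorem 1

### A. Preliminaries for the Proofs

*a) Notation:* We take $\bar\sigma=1$ and fix $\epsilon\in(0,1/100]$. The letter $C$ denotes positive constants that depend only on $\epsilon$ and may change between occurrences. Inner products are conjugate-linear in the first argument.

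We will work with a state that is prepared by one query and has the form
$$\psi=\sum_j\alpha_jg_j\in\bigoplus_j\mathcal G_j .$$
The orthogonal subspaces $\mathcal G_j$, called *bins*, are known. The amplitudes $\alpha_j\ge0$ and the unit vectors $g_j\in\mathcal G_j$ are unknown.

*b) Standard subroutines:* We use the following facts, where $\lambda\ge1$.

- **(F1)** The median of means of $C\lambda$ samples is within $\epsilon$ of $\mu$, except with probability $e^{-\lambda}$ [24].
- **(F2)** For $0<\Delta\le1$, amplitude estimation [6] and a median give $\tilde\alpha_j\in[0,1]$ with $|\tilde\alpha_j-\alpha_j|\le\Delta$, except with probability $e^{-\lambda}$, using $O(\lambda/\Delta)$ queries.
- **(F3)** Given $0<a\le\alpha_j$, amplitude amplification [6] with $O(1/a)$ queries, followed by a measurement of the bin, returns $j$ with probability at least an absolute positive constant. The state is then exactly $g_j$.

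*c) Stacks:* A *stack* for bin $j$ is the space $\bigoplus_{m\ge0}\mathcal G_j^{\otimes m}$. Let $N_j$ be its height operator, and let $S_j$ be the operator that pushes $g_j$ onto it. On the span of the vectors $|m\rangle:=g_j^{\otimes m}$, the operator $S_j$ is the one-sided shift. This span is invariant under all Hamiltonians below.

The *work register* is $\bigoplus_j\mathcal G_j$, enlarged by orthonormal flags $f_*$, $f_\circ$, and one flag $f_j$ for each stack. Let $E_j$ be the isometry that moves the top item of stack $j$ into the work register, or writes $f_j$ there if the stack is empty. Let $E_*$ and $E_\circ$ write $f_*$ and $f_\circ$. These isometries do not depend on $U$ and have orthogonal ranges. Hence $E_u:=\sum_iu_iE_i$ satisfies $E_u^\dagger E_v=\langle u,v\rangle I$.

Let $\phi$ be either $\psi$ or $(f_*+\psi)/\sqrt2$. The reflection $R=2|\phi\rangle\langle\phi|-I$ costs two queries. Define operators on the stacks by
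$$A_u:=E_u^\dagger(\phi\otimes\,\cdot\,),\qquad H_{u,v}:=A_uA_v^\dagger+A_vA_u^\dagger. \tag{3}$$
For $\phi=\psi$, we have $A_u=\sum_j\bar u_j\alpha_jS_j$.

**Lemma 1.** *Let $\|u\|=1$, $\|v\|\le1$, $\langle u,v\rangle=0$, and $u_\circ=v_\circ=0$. For $T\ge1$, one can apply $\exp(i\varsigma TH_{u,v})$, where $\varsigma$ is a uniformly random sign that is revealed, using at most $2(1+\epsilon)T+C$ queries. The error in operator norm is at most $Ce^{-T/C}$. The vector $v$ may be controlled by a quantum register.*

Lemma 1 is proved in Appendix A.

*d) Joint estimation of amplitudes:* The next lemma needs no initial copies of the states $g_j$.

**Lemma 2.** *Let $b\in\mathbb R$ and $\zeta\in\mathbb C^d$ be unknown. Suppose that we may apply once, to $d$ empty stacks, the unitary*
$$\exp\Big(i\varsigma T\Big[2k_0b+\sum_{j=1}^dk_j(\zeta_jS_j+\bar\zeta_jS_j^\dagger)\Big]\Big),$$
*controlled by $k\in\mathbb R\times\mathbb R_+^d$ with $\|k\|\le1$, where the sign $\varsigma$ is revealed. Then, for every $\ell\ge1$, we can output $\hat x\in\mathbb R^{1+d}$ such that*
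$$\Pr\Big\{\big\|\hat x-(b,|\zeta_1|,\dots,|\zeta_d|)\big\|>\frac{\ell}{2T}\Big\}\le K_de^{-2(1-\epsilon)\ell},$$
*where $K_d$ depends only on $d$ and $\epsilon$.*

Lemma 2 is proved in Appendix B.

### B. Achievability Proof of (1)

We use a parameter $\eta\in(0,1)$ that is sufficiently small in terms of $\epsilon$. We then take $L$ large and $\rho$ small in terms of $\epsilon$ and $\eta$. The constants $C$ do not depend on $\eta$.

**Step 1: Centering and rounding.** By (F1), $CL$ queries give $\mu_0$ with $|\mu_0-\mu|\le\epsilon$, except with probability $e^{-2L}$. Condition on success. Replace $X-\mu_0$ by zero if its modulus exceeds $1/(\epsilon\rho)$. Round the result at random, without bias, to one of its two neighbors in the grid $\{\pm\epsilon(1+\epsilon)^i:i\ge0\}$. The resulting variable $Y$ satisfies
$$|\mu_0+\mathbb EY-\mu|\le2\epsilon\rho,\qquad (\mathbb EY^2)^{1/2}\le(1+\epsilon)(\sigma+\epsilon)+\epsilon\le\sigma+4\epsilon. \tag{4}$$

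Let $y_j$ range over the grid points of modulus at most $2/(\epsilon\rho)$. Performing the rounding coherently, one query prepares $\psi=\sum_j\alpha_jg_j$ with $\alpha_j^2=\Pr\{Y=y_j\}$. In particular, $\alpha_j\le2/|y_j|$.

Put $t_j:=\rho|y_j|$. Call bin $j$ *high* if $t_j>\eta$ and *low* otherwise. The set $\mathcal K$ of high bins has a size $d$ that is bounded in terms of $\epsilon$ and $\eta$, and $\|\alpha_{\mathcal K}\|\le2\rho/\eta$. For each low bin, define
$$\Delta_j:=\rho\,t_j^{-1/4},\qquad L_j:=L+\ln(1/t_j).$$
The low $t_j$ form two geometric progressions in $[\epsilon\rho,\eta]$. Summing over the low bins gives
$$\sum_j\frac{L_j}{\Delta_j}\le C\eta^{1/8}n,\qquad \Delta:=\sum_j\Delta_j\le C\rho^{3/4},\qquad \sum_je^{-2L_j}\le Ce^{-2L}, \tag{5}$$
$$\sum_j|y_j|\Delta_j^2\le C\eta^{1/2}\rho,\qquad \sum_jy_j^2\Delta_j^2\le C\eta^{3/2}. \tag{6}$$

**Step 2: Stocking the low stacks.** For each low bin, apply (F2) with accuracy $\Delta_j$ and $\lambda=2L_j$. Let $\mathcal J$ be the set of low bins with $\tilde\alpha_j\ge5\Delta_j$. If all of these estimates succeed, then
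$$\alpha_j\ge4\Delta_j\quad\text{and}\quad\tfrac34\le\tilde\alpha_j/\alpha_j\le\tfrac54\qquad(j\in\mathcal J),$$
while $\alpha_j\le6\Delta_j$ for the other low bins. Consequently,
$$\sum_{j\notin\mathcal J}\alpha_j^2\le36\Delta^2+4\rho^2/\eta^2\le C\rho^{3/2}. \tag{7}$$

For $j\in\mathcal J$, place
$$M_j:=\lceil C_0L_j\tilde\alpha_j/\Delta_j\rceil$$
copies of $g_j$ on stack $j$. The constant $C_0\ge1$ depends only on $\epsilon$ and is fixed in Appendix C. By (F3) and the Chernoff bound, $CM_j$ attempts suffice except with probability $e^{-2L_j}$. They cost at most $CL_j/\Delta_j$ queries. If they do not suffice, the estimator stops and outputs $\mu_0$.

Step 2 fails with probability at most $Ce^{-2L}$, and we condition on its success. The high bins receive empty stacks.

**Step 3: The pilot.** For each $j\in\mathcal J$, prepare a register $k\in\mathbb C\cong\mathbb R^2$ with amplitude proportional to $e^{-2L_j|k|^2}$ on $|k|\le1$. Use Lemma 1 with $\phi=(f_*+\psi)/\sqrt2$, $u_*=1$, $v_j=k$, and all other coordinates zero. The Hamiltonian is
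$$\tfrac12\alpha_j(\bar kS_j+kS_j^\dagger).$$
Evolve for time $T_j=4L_j/\Delta_j$, measure the register in the Fourier basis, and divide the outcome by $\varsigma T_j$. Call the result $z_j\in\mathbb C$.

By (5), Steps 1–3 use at most $CL+C\eta^{1/8}n\le\epsilon n$ queries in every run.

From $z=(z_j)_{j\in\mathcal J}$, with products of vectors taken coordinatewise, define
$$u:=\frac z{\|z\|},\qquad c:=\sum_{j\in\mathcal J}y_j|u_j|^2,\qquad s:=\max\{\epsilon,\|(y-c)z\|\},\qquad w:=\frac{(y-c)z}{s}.$$
Then $\|w\|\le1$ and $\langle u,w\rangle=0$.

Call $z$ *regular* if $\big||z_j|-\alpha_j\big|\le\Delta_j$ for all $j\in\mathcal J$. For regular $z$, (4)–(7) and the inequality $\|(y-c)z\|\le\|yz\|$ give
$$\big|\|z\|-1\big|\le C\rho^{3/4},\qquad |c|\le3,\qquad |w_j|\le C|y_j|\alpha_j,\qquad s\le\Big(\sum_{j\in\mathcal J}y_j^2\alpha_j^2\Big)^{1/2}+\epsilon. \tag{8}$$
The third bound uses $|y_j|\ge\epsilon$ and $s\ge\epsilon$.

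**Step 4: The main stage.** Run the procedure of Lemma 2 on the high stacks, with
$$T=(1-3\epsilon)n/2,\qquad \ell=(1+3\epsilon)L/2 .$$
For its controlled unitary, use Lemma 1 with $\phi=\psi$, the vector $u$ above, and the vector $v$ that equals $k_0w$ on $\mathcal J$ and $k_j$ at $j\in\mathcal K$. This takes at most $(1-\epsilon)n$ queries and produces $\hat x$.

To analyze Steps 3 and 4, we introduce an *ideal experiment*. In it, the evolutions are exact, the Gaussian states are not truncated, and each stack in $\mathcal J$ is replaced by $\ell^2(\mathbb Z)$ with the two-sided shift. The high stacks remain one-sided.

**Lemma 3.** *For a suitable $C_0$ depending only on $\epsilon$, the laws of $(z,\hat x)$ in the actual and ideal experiments are within $Ce^{-2L}$ in total variation.*

Lemma 3 is proved in Appendix C. We now work in the ideal experiment.

Identify $|m\rangle\in\ell^2(\mathbb Z)$ with $e^{im\theta_j}$, so that $S_j$ becomes multiplication by $e^{i\theta_j}$. Every operation on these stacks is diagonal in $\theta=(\theta_j)_{j\in\mathcal J}$, and their initial wave function has constant modulus. The outputs therefore have the same law as if $\theta$ were drawn uniformly at the start. Put
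$$a_j:=\alpha_je^{i\theta_j},\qquad B:=\langle u,a\rangle,\qquad \beta:=\langle w,a\rangle,\qquad b:=\operatorname{Re}(\bar B\beta).$$

The pilot Hamiltonian is $\operatorname{Re}(\bar ka_j)$. Hence the amplitude of the outcome $z_j$ is proportional to
$$\exp\big(-2L_j|z_j-a_j|^2/\Delta_j^2\big), \tag{9}$$
and $\Pr\{|z_j-a_j|>\Delta_j\}=e^{-4L_j}$. Except with probability $Ce^{-4L}$, we thus have $|z_j-a_j|\le\Delta_j$ for all $j\in\mathcal J$. On this event $z$ is regular. Since $\langle u,z\rangle=\|z\|$ and $\langle w,z\rangle=0$, we also have $|B-1|+|\beta|\le C\rho^{3/4}$.

By (3), the main Hamiltonian is
$$H(\theta)=2k_0b+\sum_{j\in\mathcal K}k_j\alpha_j(\bar BS_j+BS_j^\dagger). \tag{10}$$
This has the form required by Lemma 2, with $\zeta_j=\bar B\alpha_j$. Moreover, $\big|1-|B|\big|\,\|\alpha_{\mathcal K}\|=o(\rho)$ and $2(1-\epsilon)\ell\ge(1+\epsilon)L$. So, except with a further probability $K_de^{-(1+\epsilon)L}$, the point $x^*:=(b,\alpha_{\mathcal K})$ satisfies
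$$\|\hat x-x^*\|\le\gamma:=(1+7\epsilon)\rho/2. \tag{11}$$

**Step 5: The output.** For $x=(x_0,(x_j)_{j\in\mathcal K})$, define the known functions
$$F(x):=c+2sx_0+\sum_{j\in\mathcal K}y_jx_j^2,\qquad G(x):=\Big(s^2+\sum_{j\in\mathcal K}y_j^2x_j^2\Big)^{1/2}.$$
Because $\sum_{j\in\mathcal J}(y_j-c)|z_j|^2=0$, we have the identity
$$\sum_{j\in\mathcal J}y_j\alpha_j^2=c\|a\|^2+2s\operatorname{Re}\beta+\sum_{j\in\mathcal J}(y_j-c)|a_j-z_j|^2 .$$
Both $1-\|a\|^2$ and $|\operatorname{Re}\beta-b|$ are at most $C\rho^{3/2}$. By (6), the last sum has modulus at most $C\eta^{1/2}\rho$. The same bound holds for the contribution to $\mathbb EY$ of the low bins outside $\mathcal J$. Together with (4) and (8), this gives
$$|\mathbb EY-F(x^*)|\le\epsilon\rho,\qquad G(x^*)\le\sigma+5\epsilon. \tag{12}$$

For any $x,x'$, the difference $F(x)-F(x')$ is the inner product of $x-x'$ with $(s,(y_jx_j)_j)+(s,(y_jx_j')_j)$. Therefore
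$$|F(x)-F(x')|\le\big(G(x)+G(x')\big)\|x-x'\|. \tag{13}$$
The estimator outputs
$$\hat\mu:=\mu_0+\max_{\|x-\hat x\|\le\gamma}\big\{F(x)-2\gamma G(x)\big\}.$$

By (11), the maximum is at least $F(x^*)-2\gamma G(x^*)$. Every $x$ in the ball is within $2\gamma$ of $x^*$, so by (13) the maximum is at most $F(x^*)+2\gamma G(x^*)$. Using (4) and (12), we obtain
$$|\hat\mu-\mu|\le(1+7\epsilon)(\sigma+5\epsilon)\rho+3\epsilon\rho\le(\sigma+16\epsilon)\rho .$$

Given Steps 1 and 2, the output is a function of $(z,\hat x)$, so Lemma 3 transfers this bound to the actual experiment. The total failure probability is at most $Ce^{-2L}+K_de^{-(1+\epsilon)L}$, which is at most $\delta$ for large $L$. Replacing $\epsilon$ by $\epsilon/16$ proves (1). ∎

### C. Converse Proof of (2)

Let $U$ be the rotation of $\mathbb C^2$ by an angle $\varphi$, where $|0\rangle$ and $|1\rangle$ carry the values $-1$ and $+1$. The mean is $x=-\cos2\varphi$ and the variance is at most one.

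The entries of $U$ and $U^\dagger$ are trigonometric polynomials of degree one. After deferring measurements, $\Pr\{\hat\mu\in A\}$ is therefore a trigonometric polynomial in $\varphi$ of degree at most $2n$, for every interval $A$. This remains true if the direction of each query is chosen in superposition. Average over the angles $\pm\varphi$ and $\pi\pm\varphi$, which have the same mean. The result is a polynomial $P_A(x)$ of degree at most $n$ that is nonnegative on $[-1,1]$.

Suppose that the estimator is $(n,r,\delta)$-good. We may assume $0<r\le1/4$ and $\delta\le1/2$. Cover $[-r,r]$ by $m=\lceil L\rceil$ intervals of length $2r/m$. One of them, say $A$ with center $x_0\in[-r,r]$, has $P_A(0)\ge1/(2m)$. On the other hand, $P_A(x)\le\delta$ whenever $x\in[-1,1]$ and $|x-x_0|>r(1+1/m)$.

Define a polynomial $Q$ of degree at most $n/2$ by
$$Q(t^2):=P_A\big(x_0+(1-r)t\big)+P_A\big(x_0-(1-r)t\big),$$
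and put $h:=r(1+1/m)/(1-r)<1$. Then $0\le Q\le2\delta$ on $[h^2,1]$, while $Q\ge1/(2m)$ at the point $x_0^2/(1-r)^2\in[0,h^2]$.

Among polynomials of a given degree bounded by one on an interval, the Chebyshev polynomial has the largest modulus outside that interval. Hence
$$\frac1{2m}\le2\delta\Big(\frac{1+h}{1-h}\Big)^{n/2},\qquad\text{that is,}\qquad \operatorname{artanh}h\ge\frac{L-\ln(4m)}n .$$
As $L\to\infty$ and $\rho\to0$, this gives $r\ge(1-o(1))\rho$. This proves part (b), and (2) follows. ∎

## Appendix

### A. Proof of Lemma 1

Make $v$ a unit vector by adding a coordinate $v_\circ$. This changes neither $A_v$ nor $\langle u,v\rangle$. With one extra qubit, put
$$E:=\frac{|0\rangle\otimes E_u+|1\rangle\otimes E_v}{\sqrt2},\qquad V:=\big(|0\rangle\langle1|+|1\rangle\langle0|\big)\otimes R .$$
Then $E$ is an isometry, $V$ is a Hermitian unitary, and $E^\dagger VE=H_{u,v}$. Let $\Lambda:=2EE^\dagger-I$ and $W:=\Lambda V$. Since $W^{-1}=V\Lambda$,
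$$(W+W^{-1})E=2EH_{u,v}. \tag{14}$$
For any projector $P$ on an ancilla, $P\otimes W+(I-P)\otimes W^{-1}$ needs only one application of $V$, because only the position of $\Lambda$ has to be controlled.

Let $p(z):=\exp(iT(z+z^{-1})/2)$. By Cauchy's estimate, its $m$-th Laurent coefficient has modulus at most $e^{T\sinh h-|m|h}$ for every $h>0$. Choose $h$ with $\sinh h\le(1+\epsilon/2)h$. Truncating at degree $N=\lceil(1+\epsilon)T\rceil$ and rescaling, we obtain a Laurent polynomial $q$ with $|q|\le1$ and $|q-p|\le Ce^{-T/C}$ on the unit circle.

Let $q_{\rm e}$ and $q_{\rm o}$ be the even and odd parts of $q$. On the circle,
$$|q_{\rm e}|^2+|q_{\rm o}|^2=\tfrac12\big(|q(z)|^2+|q(-z)|^2\big)\le1.$$
The Fejér–Riesz theorem in the variable $z^2$ gives an even Laurent polynomial $q_{\rm r}$ such that $f:=(q_{\rm e},zq_{\rm o},q_{\rm r})$ is a unit vector on the circle. We may arrange that all exponents of $f$ are even and of modulus at most $N+1$. Also, $|q_{\rm r}|\le Ce^{-T/C}$.

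Suppose that $f=\sum_{i=0}^D\mathbf f_iz^{2i-D}$ has unit norm on the circle and $D\ge1$. The coefficient of $z^{2D}$ in $\|f\|^2$ shows that $\mathbf f_0\perp\mathbf f_D$. If $P$ projects onto the span of $\mathbf f_D$, then $(z^{-1}P+z(I-P))f$ has the same form with $D-1$ in place of $D$. By induction, $f$ is a product of at most $N+1$ factors of the form $zP+z^{-1}(I-P)$, applied to a constant unit vector.

Implement these factors with $W$ in place of $z$, and then apply $W^{-1}$ on the second ancilla component. With $|\pm\rangle=(1,\pm1,0)/\sqrt2$, the resulting map is
$$\frac{|+\rangle\otimes q(W)+|-\rangle\otimes q(-W)}{\sqrt2}+(0,0,1)\otimes q_{\rm r}(W).$$
By (14), $p(\pm W)E=E\exp(\pm iTH_{u,v})$. We measure the sign and undo $E$. In total we used at most $N+2$ applications of $V$, each costing two queries. All bounds are uniform in $v$, so they also hold when $v$ is controlled. ∎

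### B. Proof of Lemma 2

*The window.* Let $D=1+4d$. Fix a radial Schwartz function $\chi$ on $\mathbb R^D$ with $\chi(0)=1$ whose Fourier transform is supported in the ball of radius $\epsilon$. Put
$$f(x):=\chi(x)\cos\Big((1-\epsilon)\sqrt{\|x\|^2-\ell^2}\Big).$$
The cosine factor is entire. For $z\in\mathbb C^D$, we have $|\operatorname{Im}\sqrt{z\cdot z-\ell^2}|\le\|\operatorname{Im}z\|+\ell$. By the Paley–Wiener–Schwartz theorem, the Fourier transform of $f$ is supported in the unit ball.

We have $|f|\le|\chi|$ for $\|x\|\ge\ell$. On a fixed neighborhood of the origin, $|f|$ is at least a constant multiple of $e^{(1-\epsilon)\ell}$. Normalizing the inverse transform of $f$, we obtain a radial unit vector $g\in L^2(\mathbb R^D)$, supported in the unit ball, with
$$\int_{\|x\|>\ell}|\hat g(x)|^2\,dx\le K_de^{-2(1-\epsilon)\ell}. \tag{15}$$

*The procedure.* Write a point of $\mathbb R\times(\mathbb R^4)^d$ as $(k_0,k_1\omega_1,\dots,k_d\omega_d)$, with $k_j\ge0$ and $\omega_j\in\mathbb S^3$. Then $L^2(\mathbb R^D)$ is the tensor product of a register for $k$ and $d$ copies of $L^2(\mathbb S^3)$, each with the uniform probability measure. Since $g$ is radial, it defines a state of the register $k$ alone.

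Prepare this state and apply the given unitary. Measure the heights $m_1,\dots,m_d$ and discard the stacks. For each $j$, adjoin $L^2(\mathbb S^3)$ in the maximally mixed state on the spherical harmonics of degree $m_j$. Finally, measure in the Fourier basis of $L^2(\mathbb R^D)$.

*The analysis.* Let $Z_m$ be the Chebyshev polynomials of the second kind, and let $\nu$ be the semicircle law on $[-1,1]$. For the one-sided shift $S$, the operator $J=(S+S^\dagger)/2$ has spectral measure $\nu$ at $|0\rangle$, and $|m\rangle=Z_m(J)|0\rangle$. Hence
$$\langle m|e^{itJ}|0\rangle=c_m(t):=\int e^{itx}Z_m(x)\,\nu(dx).$$
The arguments of the $\zeta_j$ contribute only a phase that depends on $m=(m_j)$ and not on $k$. Up to this phase, the unnormalized state of $k$ after outcome $m$ is
$$h_m(k):=g(k)\,e^{2i\varsigma Tk_0b}\prod_jc_{m_j}\big(2\varsigma Tk_j|\zeta_j|\big).$$

Now take independent uniform points $\omega_j'\in\mathbb S^3$, and set $\xi:=(b,|\zeta_1|\omega_1',\dots,|\zeta_d|\omega_d')$. Since $e^{itx}=\sum_mc_m(t)Z_m(x)$, the windowed plane wave $g\,e^{2i\varsigma T\langle\xi,\cdot\rangle}$ equals
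$$\sum_mh_m(k)\prod_jZ_{m_j}(\omega_j\cdot\omega_j').$$
The harmonics of degree $m$ on $\mathbb S^3$ have dimension $(m+1)^2$, and their projector has kernel $(m+1)Z_m(\omega\cdot\tilde\omega)$. Therefore
$$\int Z_m(\omega\cdot\omega')Z_{m'}(\tilde\omega\cdot\omega')\,d\omega'=\mathbb 1\{m=m'\}\,\frac{Z_m(\omega\cdot\tilde\omega)}{m+1}.$$
For $m=m'$, the right-hand side is the kernel of the maximally mixed state on those harmonics. The density operator prepared by our procedure is thus exactly the average of these windowed plane waves.

It follows that the Fourier outcome, divided by $2\varsigma T$, has the law of $\xi+\varsigma\Xi/(2T)$, where $\Xi$ has density $|\hat g|^2$. Let $\hat x$ consist of its first coordinate and the norms of its $d$ four-dimensional blocks. This map is $1$-Lipschitz and sends $\xi$ to $(b,|\zeta_1|,\dots,|\zeta_d|)$. The claim follows from (15). ∎

### C. Proof of Lemma 3

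*Reduction to a bound on the heights.* We keep all outcomes in registers and compare the experiments stage by stage. It suffices to sum the norm errors made by each stage on the ideal input state.

The errors from Lemma 1 total at most $Ce^{-2L}$, because $T_j/L_j$ and $T/L$ tend to infinity uniformly. Truncating the $j$-th Gaussian costs at most $2e^{-2L_j}$. By (9), the component of the ideal state with irregular $z$ has norm at most $Ce^{-2L}$. It remains to account for the bottoms of the stacks in $\mathcal J$.

Extend the one-sided shift to $\ell^2(\mathbb Z)$ as $S_j\mathbb 1\{N_j\ge0\}$. For an ideal Hamiltonian $H$, let $H^+$ be the Hamiltonian formed with these shifts. It preserves the subspace of nonnegative heights and equals the actual Hamiltonian there. Expand (3) and use $\sum_j|u_j|\alpha_j\le1$ and $\sum_j|v_j|\alpha_j\le1$. This gives
$$\|(H-H^+)\Psi\|\le4\sum_{j\in\mathcal J}\alpha_j\|\mathbb 1\{N_j\le0\}\Psi\|. \tag{16}$$
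In the pilot for bin $j$, only the $j$-th term is needed.

Let $\tau_j:=\Delta_j/\alpha_j\le1/4$. We claim that the ideal state $\Psi_t$ satisfies
$$\|e^{-\tau_j(N_j-M_j)}\Psi_t\|\le e^{C_1L_j} \tag{17}$$
throughout the pilot for bin $j$, and throughout the main stage given a regular $z$. The bound is uniform over control values with $\|k\|\le1$. The constant $C_1$ depends only on $\epsilon$, and not on the $M_j$.

Assume (17) and set $C_0:=2(C_1+3)$. Then $\tau_jM_j\ge(C_1+3)L_j$, so $\|\mathbb 1\{N_j\le0\}\Psi_t\|\le e^{-3L_j}$. Each evolution lasts for time at most $n$, and $n\alpha_j\le2L/t_j\le2e^{L_j}$. Duhamel's formula, (16), and (5) then bound the total error by $C\sum_je^{-2L_j}\le Ce^{-2L}$, as required.

*Proof of (17).* Applying $e^{-\tau_jN_j}$ amounts to replacing $\theta_j$ by $\theta_j+i\tau_j$ in the wave function. Each ideal Hamiltonian is a Hermitian trigonometric polynomial of degree one in $\theta_j$. After this replacement, its anti-Hermitian part is $i\sinh(\tau_j)\,\partial_jH(\theta)$, where $\partial_j=\partial/\partial\theta_j$. The continued evolution for time $t$ therefore has norm at most
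$$\exp\big(|t|\sinh(\tau_j)\|\partial_jH(\theta)\|\big). \tag{18}$$

In the pilot, the initial state is $e^{iM_j\theta_j}$ and $\|\partial_jH\|\le\alpha_j$. Thus (18) is at most $e^{5L_j}$, which proves (17) for this stage.

For the main stage, fix a regular $z$, and let $\varphi_i\in[-\pi,\pi]$ represent $\theta_i-\arg z_i$. By (9), the initial state of the stacks in $\mathcal J$ is proportional to
$$\prod_{i\in\mathcal J}\exp\big(\mathrm iM_i\theta_i+\kappa_i\cos\varphi_i\big),\qquad \kappa_i:=\frac{4L_i\alpha_i|z_i|}{\Delta_i^2},\qquad 3L_i\le\kappa_i\tau_i^2\le5L_i .$$
Continuing $\theta_j$ multiplies the modulus of $e^{\kappa_j\cos\varphi_j}$ by at most $e^{\kappa_j(\cosh\tau_j-1)}\le e^{3L_j}$. It remains to show that the square of (18) has expectation at most $e^{CL}$ under the density proportional to $\prod_ie^{2\kappa_i\cos\varphi_i}$.

For every real $\theta$, we have
$$|\beta|\le\|a-z\|_1,\qquad |B-1|\le\|a-z\|_1+C\rho^{3/4},\qquad |\partial_jB|\le\alpha_j.$$
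Also, $\partial_j\beta=\mathrm i\bar w_ja_j$. Since $\bar w_jz_j$ is real,
$$|\operatorname{Re}(\bar B\,\partial_j\beta)|\le|w_j|\,|\bar Ba_j-z_j|\le|w_j|\big(|a_j-z_j|+\alpha_j|B-1|\big).$$
Differentiate (10), and use (8), $|w_j|\le1$, and $\|\alpha_{\mathcal K}\|\le\rho^{3/4}$. We obtain
$$\|\partial_jH(\theta)\|\le C\alpha_j\big(|y_j|\,|a_j-z_j|+\|a-z\|_1+\rho^{3/4}\big).$$

Put $\xi_i:=|\varphi_i|/\tau_i$, so that $|a_i-z_i|\le\Delta_i(1+\xi_i)$. We have $\alpha_j\sinh\tau_j\le2\Delta_j$, $\;n|y_j|\Delta_j^2=Lt_j^{1/2}\le L$, and $n\Delta_j(\Delta+\rho^{3/4})\le CL$. Hence the exponent in (18) is at most
$$CL\Big(1+\xi_j+\sum_{i\in\mathcal J}\frac{\Delta_i}{\Delta}\,\xi_i\Big). \tag{19}$$

The bounds $2\varphi^2/\pi^2\le1-\cos\varphi\le\varphi^2/2$ and $\kappa_i\tau_i^2\ge3L$ give, by comparison with Gaussian integrals,
$$\mathbb Ee^{\lambda\xi_i}\le Ce^{C\lambda^2/L}\qquad(\lambda\ge0).$$
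The coefficients of the $\xi_i$ inside the parentheses in (19) sum to at most two. By convexity of the exponential, the square of (18) thus has expectation at most $e^{CL}\max_i\mathbb Ee^{CL\xi_i}\le e^{CL}$, after enlarging $C$. Since $L\le L_j$, this proves (17). ∎
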